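\documentclass[12pt]{article}
\begin{document}
\begin{center}
{\Large \bf A short proof of the rigidity of surjective}

\medskip
{\Large \bf holomorphic maps to Ricci-flat K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\section{Introduction}

\medskip
Let $f:X \rightarrow Y$ be a surjective holomorphic map of compact
complex manifolds. (Manifolds are always connected, and varieties
are reduced.) The first-order deformations of $f$ form the space
$H^0(X, f^*T(Y))$. Suppose that $Y$ is K\"ahler with $c_1(Y)=0$, so
that it carries a Ricci-flat K\"ahler metric by [Y]. Kalka, Shiffman
and Wong [KSW] showed that $f$ is rigid when the top Chern class of
$Y$ is non-zero. Hwang [Hw, Theorem 1] then described all
first-order deformations of $f$, with no condition on that class.

\medskip
{\bf Theorem 1 (Hwang)} {\it Let $f:X \rightarrow Y$ be a surjective
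holomorphic map from a compact complex manifold onto a compact
Ricci-flat K\"ahler manifold. Then there are a finite \'etale cover
$g:Z \rightarrow Y$ and a surjective holomorphic map
$h:X \rightarrow Z$ such that

(1) $f = g \circ h$;

(2) both arrows in
$$H^0(Z, T(Z)) \stackrel{g_*}{\longrightarrow} H^0(Z, g^*T(Y))
\stackrel{h^*}{\longrightarrow} H^0(X, f^*T(Y))$$
are bijective.}

\medskip
As explained in [Hw], it follows that the deformations of $f$ are
unobstructed and come from automorphisms of $Z$. In particular, $f$
is rigid if $\pi_1(Y)$ is finite or some Chern number of $Y$ is
non-zero.

In this note we give a shorter proof of Theorem 1. A basis of
$H^0(X, f^*T(Y))$ maps $X$ into a direct sum of copies of $T(Y)$, and
we take $Z$ to be the image. Everything is then formal, except that
the sheets of $Z$ over $Y$ might meet. To exclude this, we consider
the product of the squared distances between the sheets. This
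function on $Y$ is zero where sheets meet, and is positive and
subharmonic elsewhere. By the maximum principle it is a positive
constant.

\medskip
The proof in [Hw] first passes to the Stein factorization of $f$.
Following [KSW], it uses local traces to show that every section has
constant norm. It compares the values of a section near a branch
point by the equality case of the triangle inequality. Finally it
constructs $Z$ by Cartan's theorem on quotients of complex spaces,
followed by a normalization. None of these steps is needed here. The
reason for the saving is that the norm of a section may take its
maximum at a branch point, whereas our product cannot. Thus the
differential geometry is used only at points where $Z$ is already
known to be \'etale over $Y$. Apart from Remmert's proper mapping
theorem and the finite-dimensionality of $H^0$, we use only the
Bochner formula, the maximum principle and the counting of sheets of
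a finite map. All three are used in [Hw] as well.

\medskip
Several of the ideas have antecedents. The combination of the
Bochner formula with the maximum principle comes from [KSW]. The
image in $T(Y)$ of a single section appears in [Hw], as an auxiliary
step in the construction of the quotient. Our product is a metric
form of the classical discriminant, and extending it by zero is a
device familiar from Rad\'o's theorem. The closest use of the
discriminant that we know is by Patel and Weissmann [PW], who study
spectral covers of projective manifolds with numerically trivial
canonical class. They regard it as a global symmetric differential,
exclude divisorial zeros by semistability, and apply purity of the
branch locus to the normalized cover. Earlier, [BBGL] obtained an
\'etale cover from the eigenvalues of a polystable Higgs field on a
Ricci-flat manifold, using Yang-Mills-Higgs metrics and parallel
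transport.

The conclusion of Theorem 1 is also known for non-uniruled
projective $Y$ [HKP] and for compact K\"ahler $Y$ of non-negative
Kodaira dimension [HP]. The first result rests on the theorems of
Miyaoka and Mehta-Ramanathan. The second combines the first with a
study of torus actions and cycle spaces. We do not use these results,
nor do we reprove them.

\section{Proof of Theorem 1}

\medskip
We begin by recalling two standard facts. The first is local and
needs no compactness.

\medskip
{\bf Bochner formula ([K, Chapter III, \S 1], [B, p.760])} {\it On a
Ricci-flat K\"ahler manifold $Y$, a holomorphic section $\tau$ of a
direct sum of tensor powers of $T(Y)$ satisfies
$\Delta ||\tau||^2 = ||\nabla \tau||^2$. In particular,
$||\tau||^2$ is subharmonic.}

\medskip
{\bf Sheets of a finite map ([GR, Chapters 7 and 9])} {\it Let
$g:Z \rightarrow Y$ be a finite surjective holomorphic map from an
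irreducible complex variety to a complex manifold, and let $d$ be the
number of points in a general fiber. Then no fiber has more than $d$
points. If the fiber over $y$ has exactly $d$ points, then over some
neighborhood of $y$, the variety $Z$ is the disjoint union of the
images of $d$ holomorphic sections of $g$.}

\medskip
The second fact is the usual count with multiplicities. The local
degrees of $g$ at the points of any fiber are positive integers with
sum $d$. Where the local degree is $1$, the map $g$ has a local
holomorphic inverse by Riemann's extension theorem. Normality of $Z$
is not required.

\medskip
{\bf Lemma 1} {\it Let $Y$ be a compact Ricci-flat K\"ahler manifold
and let $Z$ be an irreducible compact subvariety of the total space
of $E = T(Y)^{\oplus m}$. If the projection $g:Z \rightarrow Y$ is
surjective, then $Z$ is smooth and $g$ is a finite \'etale cover.}

\medskip
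{\it Proof}. Each fiber $Z_y = g^{-1}(y)$ is a compact analytic
subset of the vector space $E_y$, hence a finite set. So $g$ is a
finite map. Let $d$ be the number of points in a general fiber, and
let $U$ be the set of $y \in Y$ for which $Z_y$ has exactly $d$
points. By the second fact, $U$ is non-empty and open, and $g$ is
\'etale over $U$. We have to show that $U = Y$.

Give $E$ the direct sum metric, and define a function $u$ on $Y$ by
$$u(y) = \prod_{z, z' \in Z_y, \; z \neq z'} ||z - z'||^2
\;\; \mbox{ if } y \in U, \qquad
u(y) = 0 \;\; \mbox{ if } y \not\in U.$$
The product is over ordered pairs, and equals $1$ when $d=1$.

\medskip
(a) {\it On $U$, the function $u$ is positive, smooth and
subharmonic.} Near a point of $U$, the sheets of $Z$ are disjoint
holomorphic sections $s_1, \ldots, s_d$ of $E$. Taking the factors in
any fixed order, we have
$$u = ||\tau||^2, \qquad \tau = \bigotimes_{i \neq j} (s_i - s_j).$$
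Here $\tau$ is a nowhere vanishing local holomorphic section of
$E^{\otimes d(d-1)}$, which is an orthogonal direct sum of copies of
$T(Y)^{\otimes d(d-1)}$. So the Bochner formula applies.

\medskip
(b) {\it The function $u$ is continuous on $Y$.} By (a), it suffices
to show that $u(y_k) \rightarrow 0$ whenever points $y_k \in U$
converge to a point $y \not\in U$. Write
$Z_{y_k} = \{ z_k^1, \ldots, z_k^d \}$. As $Z$ is compact, every
subsequence has a further subsequence along which each $z_k^i$
converges to a point $z^i \in Z_y$. Since $Z_y$ has fewer than $d$
points, two of the $z^i$ coincide. Along this subsequence,
$$u(y_k) \rightarrow \prod_{i \neq j} ||z^i - z^j||^2 = 0,$$
which proves (b).

\medskip
By (b), $u$ attains a maximum $a$ on the compact manifold $Y$, and
$a>0$ by (a). The non-empty closed set $\{u = a\}$ therefore lies in
$U$. It is open by (a) and the strong maximum principle. As $Y$ is
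connected, this set is all of $Y$, and so $U = Y$. $\Box$

\medskip
{\it Proof of Theorem 1}. Choose a basis $\sigma_1, \ldots, \sigma_m$
of $H^0(X, f^*T(Y))$, and regard each $\sigma_k$ as a holomorphic map
$X \rightarrow T(Y)$ lying over $f$. Set
$$h = (\sigma_1, \ldots, \sigma_m): X \rightarrow E = T(Y)^{\oplus m},
\qquad Z = h(X).$$
(If $m=0$, then $E=Y$ and $h=f$.) By Remmert's proper mapping theorem
[GR, Chapter 10], $Z$ is a compact subvariety of $E$. It is
irreducible because $X$ is. The projection $g:Z \rightarrow Y$
satisfies $g \circ h = f$, so it is surjective. By Lemma 1, it is a
finite \'etale cover. This gives (1).

Since $g$ is \'etale, $dg: T(Z) \rightarrow g^*T(Y)$ is an
isomorphism, so $g_*$ is bijective. Since $h:X \rightarrow Z$ is
surjective, $h^*$ is injective. Finally, let
$p_k: Z \rightarrow T(Y)$ be the restriction to $Z$ of the $k$-th
projection of $E$. It is a holomorphic map lying over $g$, that is,
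an element of $H^0(Z, g^*T(Y))$, and
$$h^* p_k = p_k \circ h = \sigma_k.$$
Thus the image of $h^*$ contains a basis, and (2) follows. $\Box$

\bigskip
{\bf References}

\medskip
[B] Beauville, A.: Vari\'et\'es K\"ahleriennes dont la premi\`ere
classe de Chern est nulle. J. Diff. Geom. {\bf 18} (1983) 755-782

[BBGL] Biswas, I., Bruzzo, U., Gra\~na Otero, B. and Lo Giudice, A.:
Yang-Mills-Higgs connections on Calabi-Yau manifolds. arXiv:1412.7738

[GR] Grauert, H. and Remmert, R.: {\it Coherent analytic sheaves.}
Grundlehren Math. Wiss. {\bf 265}, Springer Verlag, 1984

[Hw] Hwang, J.-M.: Rigidity of surjective holomorphic maps to
Calabi-Yau manifolds. Math. Z. {\bf 249} (2005) 767-772

[HKP] Hwang, J.-M., Kebekus, S. and Peternell, T.: Holomorphic maps
onto varieties of non-negative Kodaira dimension. J. Algebraic Geom.
{\bf 15} (2006) 551-561

[HP] Hwang, J.-M. and Peternell, T.: Holomorphic maps onto K\"ahler
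manifolds with non-negative Kodaira dimension. arXiv:math/0610514

[K] Kobayashi, S.: {\it Differential geometry of complex vector
bundles.} Iwanami Shoten and Princeton University Press, 1987

[KSW] Kalka, M., Shiffman, B. and Wong, B.: Finiteness and rigidity
theorems for holomorphic mappings. Mich. Math. J. {\bf 28} (1981)
289-295

[PW] Patel, A. and Weissmann, D.: The Hitchin morphism for
$K$-trivial varieties. arXiv:2604.03217

[Y] Yau, S.T.: On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge-Amp\`ere equation. I. Comm. Pure Appl. Math.
{\bf 31} (1978) 339-411

\end{document}
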